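# Learning a Markov game against an unobserved opponent

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study a multistage decision problem whose rewards and transitions are influenced by an opponent with hidden moves. The aim is to earn the minimax value of the game. With $S$ states per stage, $A$ actions and $K$ episodes, we show that the optimal regret is of order $\min\{(SA)^{1/3}K^{2/3},\,S\sqrt{AK}\}$, up to logarithms and a polynomial in the number of stages. The known rate $K^{2/3}$ is therefore optimal until $K$ reaches about $S^4A$, and not afterward. The rate $\sqrt{SAK}$ of Markov decision processes cannot be attained. Our optimal algorithm takes exponential time, and we also give a polynomial-time algorithm with regret of order $S^{3/2}\sqrt{AK}$. Both use inverse-probability weighting, as does Q-learning with censored data.

## 1. Introduction

A *Markov game* [Shapley (1953)] is a multistage decision problem in which the outcome of each decision also depends on the move of an opponent. The opponent may be a rival, or it may stand for unrecorded conditions that change from one episode to the next. The largest expected reward that a policy can guarantee against every opponent is the minimax value. A learner who does not know the game would like to earn this value, and its total shortfall over $K$ episodes is its regret [see, e.g., Brafman and Tennenholtz (2002), Wei, Hong and Lu (2017), Xie et al. (2020)].

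Our subject is the case in which the opponent's moves are never revealed. Tian et al. (2021) gave an efficient algorithm with regret of order $(SA)^{1/3}K^{2/3}$. They left open the gap to the lower bound $\sqrt{SAK}$, which is inherited from problems without an opponent. Appel and Kosoy (2025) reached the order $\sqrt K$ for robust Markov decision processes, without a matching lower bound or an efficient algorithm. This leaves two questions: what is the optimal regret, and can the order $\sqrt K$ be attained in polynomial time?

Three difficulties arise. First, the outcomes of the actions not taken are missing. Second, the opponent may play below its strength for a long time, so that averages of past outcomes need not estimate the value of a state. Third, an underestimate at a late stage makes the earlier stages look worse than they are, and such errors can multiply from stage to stage.

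Our approach has some resemblance to the censored Q-learning method of Goldberg and Kosorok (2012). They work backward through the stages and correct each one-stage target by an inverse probability of being observed. Trajectories that stop early are completed with neutral entries, so that a problem with a flexible number of stages becomes an auxiliary problem of fixed length. We use inverse-probability weights for the outcomes that the learner's own randomization censors. We also stop *candidate value functions* early. A candidate takes part in the backward recursion until it first exceeds the current estimate, and is neutral from then on. It is thus never tested on data that a later-stage error has spoiled, and this prevents errors from multiplying.

Our first contribution is the optimal regret as a function of $S$, $A$ and $K$. It rests on a new algorithm and a new lower bound, which holds even when the opponent's moves are revealed. Our second contribution is a polynomial-time algorithm with regret of order $\sqrt K$ and polynomial dependence on the size of the game. To our knowledge, it is the first such algorithm for hidden moves.

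Section 2 describes the problem and earlier work, and Section 3 fixes notation. Section 4 reduces regret to an auxiliary forecasting problem. The algorithms are given in Section 5 and the main results in Section 6. Section 7 proves the lower bound, and Section 8 lists what remains open. Two short proofs are deferred to the Appendix.

## 2. Markov games

### 2.1. The game and its value

There are $H$ stages, with disjoint nonempty state sets $\mathcal S_1,\dots,\mathcal S_H$ of size at most $S$. Their union $\mathcal S$ has $N$ elements, so $H\le N\le HS$. Put $\mathcal S_{H+1}=\{\varnothing\}$. All value functions vanish at $\varnothing$.

The learner has a set $\mathcal A$ of $A\ge2$ actions, and the opponent has an arbitrary set $\mathcal B$ of moves. In state $s\in\mathcal S_h$, action $a$ and move $b$ produce a reward $r\ge0$ and a state $s'\in\mathcal S_{h+1}$. Their law $P(\cdot\mid s,a,b)$ is unknown to the learner.

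We assume that the total reward collected from any state onward is at most $\tau$. The usual model, with rewards in $[0,1]$, has $\tau=H$. Episodes with a flexible number of stages are included by continuing them in an absorbing state without reward, as in Goldberg and Kosorok (2012).

For a function $V$ on the states, write $Q_V(s,a,b)=E[r+V(s')\mid s,a,b]$. The minimax value is defined backward by
$$
V^*(s)=\max_{\mu}\ \inf_{b\in\mathcal B}\ \sum_a\mu(a)\,Q_{V^*}(s,a,b),
$$
where $\mu$ ranges over distributions on $\mathcal A$.

In episode $k$, the opponent selects the initial state $s_{k,1}$. At stage $h$ it selects $b_{k,h}$, knowing the whole past and the learner's algorithm. The learner then draws $a_{k,h}$ without seeing $b_{k,h}$, and observes $r_{k,h}$ and $s_{k,h+1}$. The regret against $V$ is
$$
\operatorname{Reg}(V)=\sum_{k=1}^K\Big(V(s_{k,1})-\sum_{h=1}^Hr_{k,h}\Big).
$$
The quantity of primary interest is $\operatorname{Reg}(V^*)$.

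### 2.2. Challenges with an unobserved opponent

The following informal argument shows where $K^{2/3}$ comes from. Suppose that the learner keeps an upper confidence bound for each value, at resolution $\varepsilon$. Lowering a bound by $\varepsilon$ costs regret of order $A/\varepsilon$. An opponent that tightens its play gradually can force $1/\varepsilon$ such steps at each state. Balancing the resulting cost $SA/\varepsilon^2$ against $\varepsilon K$ gives $(SA)^{1/3}K^{2/3}$.

Our algorithms skip most of these steps, so their estimates are sometimes too low. The work lies in showing that this seldom happens.

### 2.3. Review of existing approaches

The closest algorithm is that of Tian et al. (2021). It builds on V-learning [Bai, Jin and Yu (2020)], which runs a bandit algorithm at each state on inverse-probability-weighted one-stage targets. Liu et al. (2026) introduced a stronger benchmark, the empirical Nash value. Their bounds improve when the opponent changes little, but have order $K^{2/3}$ in the worst case. Our upper bounds also hold for their benchmark.

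Appel and Kosoy (2025) let hypotheses bet against the learner's forecasts and weight them by their wealth. We use this idea, together with hypotheses that are active only in some rounds [Freund et al. (1997)]. Testing the highest claim and making it pay for its shortfall is also the principle of the auction of Oesterheld, Demski and Conitzer (2023). Our one-stage update combines the bonus of Exp3.P [Auer et al. (2002)] with the linear update of Cesa-Bianchi, Mansour and Stoltz (2007).

Without an opponent, the regret is at least of order $\tau\sqrt{HSAK}$ [Domingues et al. (2021)]. Our lower bound uses a tree of arms, as theirs does. Their rate is attainable, up to logarithms, when an adversary controls the rewards but not the transitions [Li and Tsuchiya (2026), Zhang (2026); see also Kulkarni et al. (2026)]. Schlisselberg, Lancewicki and Mansour (2026) allow adversarial transitions at some stages and compete with the best policy in hindsight, at a price exponential in the number of such stages.

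These results serve only for comparison. None is used in our proofs.

## 3. Preliminaries

By rescaling, we take $\tau=1$ in the algorithms and proofs. Fix $K\ge2$ and $\delta\in(0,1)$, and put
$$
J=\lceil\log_2K\rceil,\qquad L=\log(8NAK^3/\delta).
$$
For $j=1,\dots,J$, define
$$
\varepsilon_j=2^{-j},\qquad \eta_j=\frac{\varepsilon_j}{16A},\qquad \Gamma_j=\{0,\varepsilon_j,2\varepsilon_j,\dots,1\}.
$$
Then $J+1\le L$, $|\Gamma_j|\le2K$ and $e^{-L}\le\eta_j$. We call $j$ a *resolution* and the points of $\Gamma_j$ *levels*.

Call $V:\mathcal S\to[0,\tau]$ *secure* if there are distributions $\mu(\cdot\mid s)$ such that
$$
\sum_a\mu(a\mid s_{k,h})\,Q_V(s_{k,h},a,b_{k,h})\ge V(s_{k,h})\qquad\text{for all }k,h. \tag{3.1}
$$
Both $V$ and $\mu$ may be chosen after the last episode. The function $V^*$ is always secure. So is the empirical Nash value, which is obtained by regarding the opponent's mixed actions as its moves and restricting it, at each state, to those that its $K$ policies prescribe there.

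All our updates use the following weighted one-stage factor. The lemma is proved in the Appendix.

**Lemma 3.1.** *Let $w$ be a positive probability vector on $\mathcal A$, and draw $a'$ from $w$. Given $a'=a$, let $y\in[0,2]$ have mean $m(a)$. For $u\in[0,1]$, $\varepsilon\in(0,1]$ and $\eta=\varepsilon/(16A)$, define*
$$
\phi(a)=e^{-\eta(u+\varepsilon)}\Big(1+\frac{\eta\,y\,1_{a'=a}+8\eta^2}{w(a)}\Big). \tag{3.2}
$$
*Then:*

1. *$\phi(a)\ge e^{-2\eta}$ for every $a$, and $\sum_aw(a)\phi(a)\le1-\eta(u-y)$.*
2. *$E[\phi(a)^{-\alpha}]\le\exp\{-\alpha\eta(m(a)-u-\varepsilon)\}$ for every $a$ and every $\alpha\in[0,1]$.*

## 4. The auxiliary problem

We replace regret minimization by a forecasting problem. Before episode $k$, the learner announces a function $p_{k,j}:\mathcal S\to\Gamma_j$ for each resolution, and sets $p_k=\max_jp_{k,j}$. The target at stage $h$, and its mean under action $a$, are
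$$
y_{k,h}=r_{k,h}+p_k(s_{k,h+1})\in[0,2],\qquad m_{k,h}(a)=Q_{p_k}(s_{k,h},a,b_{k,h}).
$$

If $p_k(s_{k,h})>0$, the visit $(k,h)$ is *charged* to the smallest $j$ that attains the maximum defining $p_k(s_{k,h})$. At an uncharged visit, the learner takes a fixed arbitrary action. The *deficit* of resolution $j$ is
$$
D_j=\sum_{(k,h)\text{ charged to }j}\big(p_k(s_{k,h})-y_{k,h}\big).
$$

Given a secure $V$, define for $s\in\mathcal S_h$
$$
v_j(s)=\varepsilon_j\max\big\{0,\ \lfloor V(s)/\varepsilon_j\rfloor-2(H-h+1)\big\}\in\Gamma_j.
$$
Episode $k$ is *$j$-low* if $p_{k,j}(s)<v_j(s)$ for some state $s$. Let $M_j$ be the number of $j$-low episodes. The auxiliary problem is to keep $D_j$ and $M_j$ small. The next lemma translates such bounds back to the game.

**Lemma 4.1.** *Let $V$ be secure, with $\mu$ as in (3.1).*

1. *Let $s=s_{k,h}$. If $0<u\le v_j(s)$ and $p_{k,j}\ge v_j$ on $\mathcal S_{h+1}$, then $\sum_a\mu(a\mid s)m_{k,h}(a)\ge u+\varepsilon_j$.*
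2. *If $M_j=0$ for some $j$, then $\operatorname{Reg}(V)\le3H\varepsilon_jK+\sum_iD_i$.*
3. *In general, $\operatorname{Reg}(V)\le3H+\sum_j(D_j+6H\varepsilon_jM_j)$.*

*Proof.* Under the assumptions of part 1, we have $p_k\ge v_j\ge V-(2(H-h)+1)\varepsilon_j$ on $\mathcal S_{h+1}$. Since $v_j(s)>0$, we also have $v_j(s)\le V(s)-2(H-h+1)\varepsilon_j$. By (3.1),
$$
\sum_a\mu(a\mid s)m_{k,h}(a)\ge V(s)-(2(H-h)+1)\varepsilon_j\ge v_j(s)+\varepsilon_j,
$$
which proves part 1.

Put $e_k=V(s_{k,1})-p_k(s_{k,1})$. Telescoping within each episode gives
$$
\operatorname{Reg}(V)=\sum_ke_k+\sum_{k,h}\big(p_k(s_{k,h})-y_{k,h}\big)\le\sum_ke_k+\sum_jD_j,
$$
because uncharged visits contribute nonpositive terms. If episode $k$ is not $j$-low, then $e_k\le(2H+1)\varepsilon_j\le3H\varepsilon_j$. This proves part 2.

If episode $k$ is low for no resolution, then $e_k\le3H\varepsilon_J\le3H/K$. Otherwise let $j$ be the smallest resolution for which it is low. Then $e_k\le6H\varepsilon_j$, by the bound for $j-1$ when $j>1$ and by $e_k\le1$ when $j=1$. Summing over $k$ proves part 3. ∎

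## 5. The algorithms

Both algorithms keep separate records for each resolution. At a visit to $s$ that is charged to $j$, resolution $j$ supplies the action distribution $w$. The factor $\phi$ is then computed from (3.2), with $u=p_k(s)$, $y=y_{k,h}$ and $\varepsilon=\varepsilon_j$. Records change only between episodes, so each episode is played with a Markov policy. We omit the index $k$ where no confusion can arise.

### 5.1. The risk-set algorithm

A *candidate* at resolution $j$ is a pair $(v,\pi)\in\Gamma_j^{\mathcal S}\times\mathcal A^{\mathcal S}$. It has a weight $W(v,\pi)$, initially $e^{-2NL}$. Write $W(v)=\sum_\pi W(v,\pi)$, and set
$$
g=\sqrt{HAL/K},\qquad\gamma_j=g\eta_j.
$$
Each episode has three steps.

*Backward recursion.* Let $\rho(v)$ denote the fraction of $v$ that is still at risk, initially one. Go through the states one at a time, starting with those of stage $H$ and ending with those of stage 1.

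At state $s$, let $p_j(s)$ be the largest positive level $u$ such that
$$
\sum_{v:\,v(s)\ge u}\rho(v)W(v)\ge1,
$$
and let $p_j(s)=0$ if there is no such level. The fraction of $v$ that is *stopped* at $s$ is
$$
\alpha(v,s)=\begin{cases}\rho(v),&v(s)>p_j(s),\\ \theta\rho(v),&v(s)=p_j(s),\\0,&v(s)<p_j(s).\end{cases}
$$
If $p_j(s)>0$, choose $\theta\in[0,1]$ so that $\sum_v\alpha(v,s)W(v)=1$. This is possible because $p_j(s)$ is maximal. If $p_j(s)=0$, take $\theta=0$, in which case the sum is less than one. Replace $\rho(v)$ by $\rho(v)-\alpha(v,s)$ and pass to the next state.

*Play.* At a visit to $s$ that is charged to $j$, use the positive probability vector
$$
w(a)=\sum_{(v,\pi):\,\pi(s)=a}\alpha(v,s)W(v,\pi).
$$

*Update.* Let $\phi_s$ be the resulting factor. For every state without a visit charged to $j$ in this episode, put $\phi_s\equiv1$. Set
$$
W(v,\pi)\leftarrow W(v,\pi)\prod_{s\in\mathcal S}\big(e^{\gamma_j}\phi_s(\pi(s))\big)^{\alpha(v,s)}. \tag{5.1}
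$$

The fractions $\alpha$ do not depend on $\pi$. They have two further properties, both immediate from the construction.

- **(R1)** If $s\in\mathcal S_h$ and $\alpha(v,s)>0$, then $v(s)\ge p_j(s)$, and $v\le p_j$ on $\mathcal S_{h+1}$.
- **(R2)** We have $\sum_s\alpha(v,s)\le1$, with equality if $v(s)>p_j(s)$ for some $s$.

### 5.2. The trial algorithm

The second algorithm keeps only local records. Put
$$
R=N(J+1)+1,\qquad \lambda=L\sqrt{NAK/H},\qquad T_j=\lceil\lambda/\varepsilon_j\rceil.
$$
Resolution $j$ divides the episodes into *periods* of length $T_j$, of which the last may be shorter. Each pair $(s,u)$, with $u$ a positive level in $\Gamma_j$, has a number of *credits*, initially zero.

*Start of a period.* Every pair that has a credit opens a fresh *trial*, with weights $W(a)=1/A$ for $a\in\mathcal A$.

*During the period.* Let $p_j(s)$ be the highest level with an open trial at $s$, or zero if there is none. A visit to $s$ that is charged to $j$ uses this trial. The action is drawn from $w(a)\propto W(a)$, and each $W(a)$ is multiplied by $\phi(a)$. If then $\sum_aW(a)<e^{-2L}$, the trial *fails*. It is closed from the next episode on, and its pair loses one credit.

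*End of the period.* For each state $s$, let $u$ be the value of $p_j(s)$ after the last update. Give $R$ credits to every pair $(s,u+2^i\varepsilon_j)$ with $0\le i\le j$ and $u+2^i\varepsilon_j\le1$. Discard all trials.

There are at most $2NJK$ pairs in total, and each carries at most $A$ weights. The number of arithmetic operations is therefore polynomial in $N$, $A$ and $K$.

The *single-period version* uses only one resolution and one period of length $K$. It gives every pair one credit at the start.

## 6. Theoretical results

The upper bounds are proved in three steps. First, part 1 of Lemma 3.1 shows that deficits are paid for by a loss of weight, which bounds $D_j$. Second, part 2 shows that valid claims keep their weight, which leads to a bound on $M_j$. Third, Lemma 4.1 converts the two bounds into a regret bound. Below, $C$ and $c$ denote positive absolute constants.

**Theorem 6.1.** *For every game and every opponent, each of the following statements holds with probability at least $1-\delta$, simultaneously for all secure $V$.*

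*(a) The risk-set algorithm satisfies*
$$
\operatorname{Reg}(V)\le C\tau N\sqrt{HAK}\,L^{3/2}.
$$

*(b) The trial algorithm, which runs in polynomial time, satisfies*
$$
\operatorname{Reg}(V)\le C\tau N^{3/2}\sqrt{HAK}\,L^{3}.
$$

*(c) The single-period version, at a suitable resolution, satisfies*
$$
\operatorname{Reg}(V)\le C\tau(NAL)^{1/3}(HK)^{2/3}.
$$

**Theorem 6.2.** *Let $A\ge2$, $B\ge1$, $S\ge8$, $H\ge4\log_2S$ and $K\ge HSA$. For every learner, even one that observes the opponent's moves, there are a game with $|\mathcal B|=B$ and a deterministic sequence of moves such that*
$$
E\operatorname{Reg}(V^*)\ge c\tau\min\Big\{\sqrt{HSA\min(B,S)K},\ (HSA)^{1/3}K^{2/3}\Big\}.
$$
*The game has a single initial state, and its rewards lie in $[0,\tau/H]$.*

Part (c) recovers the rate of Tian et al. (2021), and is included to make the next corollary self-contained. None of the upper bounds depends on $\mathcal B$. Theorem 6.2 is proved in Section 7.

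**Corollary 6.3.** *Under the conditions of Theorem 6.2, let $B\ge S$ and put*
$$
\Psi=\tau\min\big\{S\sqrt{HAK},\ (HSA)^{1/3}K^{2/3}\big\}.
$$
*The minimax expected value of $\operatorname{Reg}(V^*)$ lies between $c\Psi$ and $CH\Psi\log^{3/2}(HSAK)$.*

*Proof.* The lower bound is Theorem 6.2. For the upper bound, take $\delta=1/K$ and run whichever of (a) and (c) has the smaller bound. Then use $N\le HS$ and $\operatorname{Reg}(V^*)\le\tau K$. ∎

The two terms of $\Psi$ cross when $K$ is of order $HS^4A$. When $H$ is polylogarithmic in $S$, the two bounds agree up to logarithms.

The upper bounds also cover survival times that are subject to censoring with a known distribution. The proof is in the Appendix.

**Corollary 6.4.** *Suppose that the reward accumulated on reaching $s$ is a known function $t(s)$. Let each episode have a censoring time $U\ge0$, independent of the past and of the episode's trajectory, with a known survival function $G(x)=P(U\ge x)$ that satisfies $G(\tau)\ge\kappa>0$. Suppose that the outcome $(r,s')$ at $s$ is recorded only if $U\ge t(s)+r$. Then each bound of Theorem 6.1 can be attained for $V^*$, with $C/\kappa$ in place of $C$ and with probability at least $1-2\delta$.*

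*Proof of Theorem 6.1(a).* If $g>1$, then $\operatorname{Reg}(V)\le K\le\sqrt{HAKL}$ and there is nothing to prove. Assume that $g\le1$. Fix $j$, and drop it from $\varepsilon_j$, $\eta_j$ and $\gamma_j$.

*The deficit.* Let $Z_k$ be the total weight before episode $k$. There are at most $(2AK)^N\le e^{NL}$ candidates, so $Z_1\le e^{-NL}\le\eta$.

By (R2) and the weighted arithmetic–geometric mean inequality, the product in (5.1) is at most
$$
1+\sum_s\alpha(v,s)\big(e^\gamma\phi_s(\pi(s))-1\big).
$$
Multiply by $W(v,\pi)$ and sum over the candidates. A state without a visit charged to $j$ contributes at most $e^\gamma-1$. By Lemma 3.1, a state with such a visit contributes
$$
e^\gamma\sum_aw(a)\phi_s(a)-1\le e^\gamma-1-e^\gamma\eta\,\big(p_k(s)-y_{k,h}\big).
$$
Summing over the episodes, we obtain
$$
0\le Z_{K+1}\le\eta+KN(e^\gamma-1)-e^\gamma\eta D_j. \tag{6.1}
$$
Since $1-e^{-\gamma}\le\gamma=g\eta$, it follows that
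$$
D_j\le1+KNg. \tag{6.2}
$$
Since $D_j\ge-2HK$ and $\gamma\le\eta\le1/64$, (6.1) also gives $Z_{K+1}\le3KN\le e^L$.

*The low episodes.* Fix a candidate $(v,\pi)$. To a visit $(k,h)$ that is charged to $j$, with $s=s_{k,h}$, attach the factor
$$
\Big[\phi_s(\pi(s))^{-1}\exp\big\{\eta\big(m_{k,h}(\pi(s))-p_k(s)-\varepsilon\big)\big\}\Big]^{\alpha_k(v,s)}.
$$
To every other visit attach the factor one. Condition on the past, including $b_{k,h}$. Then $w$, $\alpha_k$, $p_k$ and $m_{k,h}$ are fixed, and each factor has conditional mean at most one by Lemma 3.1. The product of all $KH$ factors therefore has mean at most one.

By Markov's inequality and a union bound, with probability at least $1-Je^{-NL}\ge1-\delta$, this product is at most $e^{2NL}$ for every resolution and every candidate. On that event, (5.1) gives
$$
\begin{aligned}
L\ge\log W_{K+1}(v,\pi)\ge{}&-4NL+\gamma\sum_{k,s}\alpha_k(v,s)\\
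&+\eta\sum_{(k,h)\text{ charged to }j}\alpha_k(v,s_{k,h})\big(m_{k,h}(\pi(s_{k,h}))-p_k(s_{k,h})-\varepsilon\big).
\end{aligned} \tag{6.3}
$$

Now let $V$ be secure and take $v=v_j$. Inequality (6.3) holds for every $\pi$ with the same fractions $\alpha_k$. We may therefore average it over $\pi$, drawing each $\pi(s)$ from $\mu(\cdot\mid s)$. By (R1) and part 1 of Lemma 4.1, every term of the last sum has a nonnegative average. By (R2), $\sum_{k,s}\alpha_k(v_j,s)\ge M_j$. Hence
$$
M_j\le5NL/\gamma. \tag{6.4}
$$

*Conclusion.* Substituting (6.2) and (6.4) in Lemma 4.1 yields
$$
\operatorname{Reg}(V)\le3H+J\Big(1+KNg+\frac{480HANL}{g}\Big)\le CN\sqrt{HAK}\,L^{3/2}.\qquad∎
$$

*Proof of Theorem 6.1(b).* A trial is identified by its resolution, state, level and period. There are thus at most $2NK^3$ possible trials.

*Valid trials do not fail.* Fix a trial with level $u$ and resolution $j$, and an action $a$. To each visit that uses the trial attach the factor
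$$
\phi(a)^{-1}\exp\{\eta_j(m_{k,h}(a)-u-\varepsilon_j)\}.
$$
The number of uses is random, and we complete the sequence by attaching the factor one to all other visits. By Lemma 3.1, the running product is a nonnegative supermartingale that starts at one. By Ville's inequality, it ever exceeds $e^L$ with probability at most $e^{-L}$.

Hence, with probability at least $1-\delta$, all trials and actions satisfy at all times
$$
\log W(a)\ge-\log A-L+\eta_j\sum\big(m_{k,h}(a)-u-\varepsilon_j\big), \tag{6.5}
$$
where the sum is over the uses so far. We work on this event, and fix a secure $V$ and a resolution $j$.

Say that $s$ is *short* in a period if $p_j(s)<v_j(s)$ after the last update of that period. Within a period $p_j(s)$ does not increase. A state that is not short therefore satisfies $p_j(s)\ge v_j(s)$ throughout the period. We claim the following.

**(T)** *Let $s\in\mathcal S_h$ and $u\le v_j(s)$. In a period in which no state of $\mathcal S_{h+1}$ is short, a trial at $(s,u)$ does not fail.*

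Indeed, average (6.5) over $a\sim\mu(\cdot\mid s)$ and apply part 1 of Lemma 4.1. This gives $\max_a\log W(a)\ge-\log A-L\ge-2L$, which proves the claim.

*The low episodes.* Call a period *bad* if some state is short in it. Blame each bad period on one short state of the latest possible stage. We show that there are fewer than $R$ bad periods.

Suppose otherwise, and consider the periods up to and including the $R$th bad one. By (T), a pair $(s,u)$ with $u\le v_j(s)$ loses credits only in bad periods, and at most one in each. Once it has received its $R$ credits, it therefore opens a trial in every later period under consideration.

Let $z(s)$ be the largest level not exceeding $v_j(s)$ that has so far received credits at $s$, or zero if there is none. This quantity never decreases. Consider a period that is blamed on $s$, and let $u$ be the final value of $p_j(s)$ in it. No state of the next stage is short, so (T) gives $u\ge z(s)$. On the other hand, $u<v_j(s)$, and $u$ is either zero or a level that has received credits. Thus $u=z(s)$.

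Choose $i$ with $2^i\varepsilon_j\le v_j(s)-u<2^{i+1}\varepsilon_j$. The level $u+2^i\varepsilon_j$ now receives credits, so the gap $v_j(s)-z(s)$ falls below half of its previous value. Before such a step, the gap is a positive multiple of $\varepsilon_j$ and is at most one. Hence $s$ is blamed at most $j+1$ times. This implies $R\le N(j+1)$, a contradiction.

Every $j$-low episode lies in a bad period. Since $\lambda\ge1$,
$$
M_j\le N(J+1)T_j\le2NL\lambda/\varepsilon_j. \tag{6.6}
$$

*The deficit.* By Lemma 3.1, the total weight of a trial is at most $\exp\{-\eta_j\sum(u-y_{k,h})\}$, where the sum is over its uses. The total weight is at least $e^{-2L}$ before the last use, and hence at least $e^{-2L-2\eta_j}$ after it. The deficit of one trial is therefore at most
$$
3L/\eta_j=48AL/\varepsilon_j. \tag{6.7}
$$

No trial is open in the first period, and there are at most $K/T_j$ further periods. At a given state, at most $R(J+1)$ credits are issued just before each of them, and every failure uses up one credit. In each period, at most one trial at that state is used without failing, since a trial in use remains the highest one until it fails. The number of trials used at one state is thus at most
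$$
\frac K{T_j}\big(R(J+1)+1\big)\le\frac{3NL^2K\varepsilon_j}{\lambda}.
$$
With (6.7), this gives $D_j\le144N^2AKL^3/\lambda$.

*Conclusion.* By Lemma 4.1 and (6.6),
$$
\operatorname{Reg}(V)\le3H+J\Big(\frac{144N^2AKL^3}{\lambda}+12HNL\lambda\Big)\le CN^{3/2}\sqrt{HAK}\,L^3.\qquad∎
$$

*Proof of Theorem 6.1(c).* Put $\varepsilon_0=(NAL/(HK))^{1/3}\ge K^{-1/3}$. The required bound is $CHK\varepsilon_0$, which is trivial if $\varepsilon_0>1/2$. Otherwise choose $j$ with $\varepsilon_0\le\varepsilon_j<2\varepsilon_0$.

Statements (6.5), (T) and (6.7) hold as before. Every positive level starts with an open trial. By (T) and backward induction on the stage, no state is short, so $M_j=0$. There are $N/\varepsilon_j$ trials. Part 2 of Lemma 4.1 and (6.7) now give
$$
\operatorname{Reg}(V)\le3H\varepsilon_jK+48NAL/\varepsilon_j^2\le54HK\varepsilon_0.\qquad∎
$$

## 7. A family of hard games

We prove Theorem 6.2 by making the learner solve a new bandit problem in each of many phases. Each problem involves nearly all the states, but its solution pins down the value of only one path. The states on that path are then replaced. Payoffs decline from phase to phase, which allows a single policy to be secure for all phases together.

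### 7.1. The construction

Put $n_0=\lfloor S/4\rfloor$ and $d=\lfloor H/2\rfloor-1$. Stage 1 has a single state $s_1$. Every later stage contains a *winning* state and a *losing* state, both absorbing. The winning state pays $1/H$ at each stage after stage $\lfloor H/2\rfloor$, and there are no other rewards. A win that is reached by stage $\lfloor H/2\rfloor+1$ is thus worth $\omega=\lceil H/2\rceil/H\ge1/2$.

Take a rooted tree with $\min(2^{t-1},n_0)$ nodes at depth $t=1,\dots,d$, in which each node has at most two children. Label the edges that leave a node by distinct actions. A node–action pair that labels no edge is an *arm*.

If the tree has $n$ nodes, it has $q=(A-1)n+1$ arms. At least $d-\log_2S+1\ge H/5$ depths have $n_0\ge S/8$ nodes. Hence
$$
\max(4,HSA/80)\le q\le HSA\le K.
$$
Define
$$
I=\min\big\{B,\ n_0,\ \lfloor(K/q)^{1/3}\rfloor\big\},\qquad T=\lfloor K/I\rfloor,\qquad\Delta=\tfrac1{16}\sqrt{q/T},\qquad f_i=\tfrac14+i\Delta.
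$$
Since $T\ge K/(2I)$ and $qI^3\le K$, we have $I\Delta\le1/4$. Thus $1/4\le f_i\le1/2$ for $0\le i\le I$.

A game in the family is specified by arms $x_1,\dots,x_I$, one for each *phase*. In each phase, every node of depth $t$ is *held* by its own state of stage $t+1$. The holders in phase 1 are fixed. After phase $i$, the states that hold the nodes on the path from the root to $x_i$ are *retired*. They are replaced by unused states, taken in a fixed order. This requires at most $n_0+I+2\le S$ states per stage.

The opponent has moves $1,\dots,I$, and any further moves are duplicates. Move $i$ acts as follows, where holders refer to phase $i$.

- From $s_1$, the game passes to the holder of the root with probability $1/(4f_{i-1})\in[1/2,1]$, and otherwise to a win.
- From the holder of a node, an action that labels an edge leads to the holder of the child.
- From the holder of a node, an arm leads to a loss with probability $f_i$, or $f_{i-1}$ if the arm is $x_i$. Otherwise it leads to a win.
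- Every other nonabsorbing state leads to a win.

**Lemma 7.1.** *In every game of the family, $V^*(s_1)\ge3\omega/4$.*

*Proof.* If $s$ is retired after phase $i$, put $V(s)=\omega(1-f_{i-1})$, and let $\pi(s)$ be the action that follows the path to $x_i$. Give the absorbing states their true values, put $V(s_1)=3\omega/4$, and put $V=0$ elsewhere. By backward induction, it suffices to show that $Q_V(s,\pi(s),b)\ge V(s)$ for all $s$ and $b$. Only $s_1$ and the retired states need checking.

The holder of the root in phase $b$ is retired after that phase. Hence, for every action $a$,
$$
Q_V(s_1,a,b)=\omega\Big(1-\frac{f_{b-1}}{4f_{b-1}}\Big)=\frac{3\omega}4.
$$

Let $s$ be retired after phase $i$. If $s$ holds no node in phase $b$, it leads to a win and the inequality holds. Otherwise $b\le i$, and $s$ holds the same node in phases $b$ and $i$. There are two cases.

If $\pi(s)$ is the arm $x_i$, the probability of a loss is $f_{i-1}$ when $b=i$, and at most $f_b\le f_{i-1}$ when $b<i$. The inequality follows.

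If $\pi(s)$ leads to a child, that child lies on the path to $x_i$. Its holder in phase $b$ is therefore retired after some phase $i'\le i$. This holder has value $\omega(1-f_{i'-1})\ge V(s)$. ∎

### 7.2. Proof of Theorem 6.2

Draw $x_1,\dots,x_I$ independently and uniformly from the arms. The opponent plays move $i$ throughout the $i$th block of $T$ episodes, and move $I$ in any episodes that remain.

An episode that enters the tree pulls exactly one arm. Under move $i$, the probability of a loss is therefore
$$
\tfrac14+\Delta\,P(\text{the episode pulls an arm other than }x_i).
$$
By Lemma 7.1, every episode has nonnegative expected regret. Let $n_x$ be the number of pulls of arm $x$ in block $i$. Each episode enters the tree with probability at least $1/2$, so the expected regret of the block is at least
$$
\omega\Delta\,\big(T/2-E\,n_{x_i}\big). \tag{7.1}
$$

Condition on $x_1,\dots,x_{i-1}$. The holders in phases $1,\dots,i$ are then fixed. Let $P_x$ be the law of the history up to the end of block $i$ when $x_i=x$. Let $P_0$ be the corresponding law when, under move $i$, every arm loses with probability $f_i$. These laws differ only in the outcomes of arm $x$ during block $i$, whether or not the moves are revealed.

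By the chain rule for relative entropy,
$$
\mathrm{KL}(P_0\,\|\,P_x)\le\frac{\Delta^2}{f_{i-1}(1-f_{i-1})}\,E_0n_x\le6\Delta^2E_0n_x.
$$
Pinsker's inequality gives $E_xn_x\le E_0n_x+T\Delta\sqrt{3E_0n_x}$. Average over $x$, using $\sum_xE_0n_x\le T$ and Jensen's inequality. This yields
$$
E\,n_{x_i}\le\frac Tq+T\Delta\sqrt{3T/q}\le T\Big(\frac14+\frac{\sqrt3}{16}\Big)\le\frac{3T}8.
$$

By (7.1), each block contributes at least $\Delta T/16$. Therefore
$$
E\operatorname{Reg}(V^*)\ge\frac{I\sqrt{qT}}{256}\ge\frac{\sqrt{qIK/2}}{256}.
$$
Some choice of $x_1,\dots,x_I$ attains this average. The theorem follows from $q\ge HSA/80$ and $I\ge\frac18\min\{B,S,(K/q)^{1/3}\}$. ∎

## 8. Summary

We determined how the optimal regret against an unobserved opponent depends on the numbers of states, actions and episodes. It grows as $(SA)^{1/3}K^{2/3}$ at first and as $S\sqrt{AK}$ eventually. We also showed that the order $\sqrt K$ can be attained in polynomial time.

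Two gaps remain. First, the bounds in Corollary 6.3 differ by a factor of $H$, apart from logarithms. Second, the risk-set algorithm takes exponential time, while our bound for the trial algorithm is larger by a factor of about $\sqrt N$. That factor comes from the credits, which protect every state separately against all later-stage errors. We do not know whether a polynomial-time algorithm can avoid it.

## Appendix: Supplementary proofs

*Proof of Lemma 3.1.* The bound $\phi(a)\ge e^{-2\eta}$ follows from $u+\varepsilon\le2$. Put $x=\eta(y-u)-8A\eta^2$. Since $\eta\varepsilon=16A\eta^2$,
$$
\sum_aw(a)\phi(a)=e^{-\eta(u+\varepsilon)}\big(1+\eta y+8A\eta^2\big)\le e^x.
$$
As $|x|\le2\eta\le1$, we have $e^x\le1+x+4\eta^2\le1-\eta(u-y)$. This proves part 1.

For part 2, fix $a$. Write $w=w(a)$, $m=m(a)$, $\beta=8\eta^2$ and $\psi=1+(\eta y1_{a'=a}+\beta)/w$. Then
$$
1-E[\psi^{-1}]=\frac\beta{w+\beta}+w\,E\Big[\frac{w\eta y}{(w+\beta)(w+\beta+\eta y)}\,\Big|\,a'=a\Big].
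$$
Using $y\le2$, and then $w^2/(w+z)\ge w-z$ with $z=\beta+2\eta$, we obtain
$$
1-E[\psi^{-1}]\ge\frac{\beta+\eta m(w-\beta-2\eta)}{w+\beta}=\eta m+\frac{\beta-2\eta m(\beta+\eta)}{w+\beta}.
$$
The last numerator is nonnegative, because $m\le2$ and $\eta\le1/8$. Hence $E[\psi^{-1}]\le e^{-\eta m}$, which is the claim for $\alpha=1$. The general case follows from the concavity of $z\mapsto z^\alpha$. ∎

*Proof of Corollary 6.4.* We build an auxiliary game with one extra absorbing state per stage, so that it has at most $2N$ states. From $s$, draw $(r,s')$ as in the original game. With probability $G(t(s)+r)/G(t(s))$, move to $s'$ and receive the weighted reward $\kappa r/G(t(s)+r)\le r$. Otherwise move to the extra state, without reward.

The recorded data, weighted in this way, are a play of the auxiliary game. Run the algorithm on them. Its policy is fixed at the start of each episode, so it can still be followed after censoring.

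Put $\tilde V(s)=\kappa V^*(s)/G(t(s))$, and $\tilde V=0$ at the extra states. The auxiliary Q-function of $\tilde V$ equals $\kappa Q_{V^*}(s,a,b)/G(t(s))$, so $\tilde V$ is secure. At the initial states $t=0$, and hence $\tilde V=\kappa V^*$.

Let $Y_k$ and $\tilde Y_k$ be the true and weighted total rewards of episode $k$. Then
$$
\kappa\operatorname{Reg}(V^*)=\sum_k\big(\tilde V(s_{k,1})-\tilde Y_k\big)+\sum_k\big(\tilde Y_k-\kappa Y_k\big).
$$
Theorem 6.1 bounds the first sum. Given the past and the full trajectory of episode $k$, the variable $\tilde Y_k\in[0,1]$ has mean $\kappa Y_k$. By the Azuma–Hoeffding inequality, the second sum is at most $\sqrt{KL}$ with probability at least $1-\delta$. If $L\le K$, this is absorbed into each of the three bounds. If $L>K$, all three bounds are trivial. ∎
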